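\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{condition}[theorem]{Condition}

\numberwithin{equation}{theorem}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
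\DeclareMathOperator{\ch}{ch}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}

\newcommand{\tX}{\widetilde X}
\newcommand{\reg}{\mathrm{reg}}

\setlist[enumerate]{label=(\arabic*),font=\normalfont}

\title[Simplicity of tangent sheaves]{Fano varieties and simplicity of tangent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14J40, 14J60, 14M17}
\keywords{Fano variety, tangent sheaf, simple sheaf, unbendable rational curve, Bogomolov inequality}

\begin{document}

\begin{abstract}
We construct locally factorial terminal Fano varieties of Picard number one which are smooth along every line through a general point, and whose tangent sheaves have nonzero nilpotent endomorphisms.
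Hence the conjectures on simplicity of tangent bundles and on spanning families of unbendable rational curves both fail in this class of varieties.
The same class contains varieties that violate the Bogomolov inequality, and $N$-folds of anticanonical degree at least $N^{(2-o(1))N}$.
Our examples are singular, and the corresponding problems for Fano manifolds remain open.
\end{abstract}

\maketitle

\subsection{}
Let $X$ be a complex Fano manifold of dimension $N$ and Picard number one.
Its tangent bundle $\Theta_X$ was long expected to be stable, until Kanemitsu \cite{Kan21} found counterexamples among the horospherical varieties classified by Pasquier \cite{Pas09}.
Stability of $\Theta_X$ has three well-known consequences: the bundle $\Theta_X$ is \emph{simple}, that is, all its endomorphisms are scalars; it satisfies the \emph{Bogomolov inequality}
\[
(N-1)\,c_1(X)^N \leq 2N\,c_2(X)\cdot c_1(X)^{N-2}
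\]
\cite{Bog78}; and the degree $(-K_X)^N$ is at most $(2N)^N$ \cite{RC00}.
One may therefore ask which of these survive without stability.

The first one is the subject of two conjectures recorded by Hong.
A rational curve $f \colon \bP^1 \to X$ is called \emph{unbendable} if $f^*\Theta_X \simeq \cO(2) \oplus \cO(1)^{\oplus a} \oplus \cO^{\oplus b}$ for some $a$, $b \geq 0$.

\begin{conjecture}[{\cite[Conjectures~2 and 3]{Hon21}}]\label{conj:simple}
Let $X$ be a Fano manifold of Picard number one.
\begin{enumerate}
 \item \label{conj:s} The tangent bundle $\Theta_X$ is simple.
 \item \label{conj:u} There is an irreducible family of unbendable rational curves whose tangent vectors span the tangent space of $X$ at a general point.
\end{enumerate}
\end{conjecture}

By a theorem of Hwang, \ref{conj:u} implies \ref{conj:s} \cite[Theorem~2]{Hwa02}.
Assertion~\ref{conj:s} is known in the following cases:
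\begin{itemize}
 \item $\Theta_X$ is stable; this covers index one \cite{Rei78}, dimension at most five \cite{PW95,Hwa98}, and index greater than $(N+1)/2$ when the generator of $\Pic(X)$ is very ample \cite{HM99,Hwa01};
 \item the tangent directions of minimal rational curves span a general tangent space \cite{Hwa02};
 \item $X$ is homogeneous or, more generally, horospherical \cite{Hon21}.
\end{itemize}
For the other two consequences, weaker statements are available unconditionally.
There are inequalities of Kawamata--Miyaoka type (see \cite{Liu26} and the references there), and the work of Campana, Nadel and Koll\'ar--Miyaoka--Mori \cite{Cam91,Nad91,KMM92} gives
\[
\sqrt[N]{(-K_X)^N} \leq N(N+1).
\]
No polynomial bound of this kind holds for arbitrary Picard number \cite{Deb03}.

\subsection{}
The standard tool for these problems is the geometry of minimal rational curves through a general point \cite{HM99,Hwa01}.
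This geometry depends only on a neighborhood of the curves, so that it makes sense as soon as $X$ is smooth along them.
In this paper we decide the above questions for the following class of varieties.

\begin{condition}[Smoothness along lines]\label{cond:lines}
$X$ is a terminal Fano variety whose divisor class group is generated by an ample and base point free Cartier divisor $H_X$.
Every line through a general point $x \in X$ lies in the smooth locus of $X$, and the tangent directions of these lines form a non-empty, smooth and irreducible projective variety $\sC_x \subset \bP(T_xX)$.
\end{condition}

In particular, $X$ is locally factorial of Picard number one.
The requirement on lines rules out the easy singular examples.
For instance, the cone over a contact Fano manifold has a non-simple tangent sheaf, but its rulings pass through the vertex.
Our result is that none of the three consequences of stability follows from Condition~\ref{cond:lines}.

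\begin{theorem}[Failure of the consequences of stability]\label{thm:main}
There are varieties satisfying Condition~\ref{cond:lines} of each of the following kinds.
\begin{enumerate}
 \item \label{thm:simple}
 For every $m \geq 1$, a variety $X$ of dimension $2m+23$ and index $m+5$, smooth in codimension eight, such that:
 \begin{itemize}
  \item $\End(\Theta_X)$ contains an $m$-dimensional space of square-zero endomorphisms;
  \item all unbendable rational curves in the smooth locus of $X$ are tangent to one subsheaf of $\Theta_X$ of corank two.
 \end{itemize}
 Thus both assertions of Conjecture~\ref{conj:simple} fail for $X$.
 \item \label{thm:bog}
 For every $n \geq 31$, a variety $X$ of dimension $(n-1)(n+4)/2+6$ with $\dim \Sing X \leq 2$ which violates the Bogomolov inequality.
 \item \label{thm:deg}
 For every sufficiently large $N$, a variety $X$ of dimension $N$ with
 \[
 \sqrt[N]{(-K_X)^N} \geq \frac{N^2}{4e^4\log N}.
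 \]
\end{enumerate}
\end{theorem}

We stress that these varieties are singular (Remark~\ref{rem:sing}), so Theorem~\ref{thm:main} does not settle Conjecture~\ref{conj:simple} for manifolds.
It shows that a proof of the conjecture, of the Bogomolov inequality, or of a degree bound of order $o(N^2/\log N)$ for $\sqrt[N]{(-K_X)^N}$, has to use the smoothness of $X$ at points that no line through a general point reaches.
For smooth varieties we obtain the following consequence: in Hwang's theorem, it is not enough that the tangent directions generate the tangent bundle under Lie brackets (Proposition~\ref{prop:res}).

All our examples compactify the total space of a vector bundle $(\sS^\vee)^{\oplus m}$, where $\sS$ is the tautological bundle of a family $Y$ of lines in a projective space.
For $m=1$ this is the drum construction \cite{Pas09,ORSCW19}.
As in \cite{Kan21}, the fibers over $Y$ define a foliation of large slope.
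To prove \ref{thm:simple}, we find a family of contact lines on the adjoint variety of $E_6$ for which $\sS^\vee$ is also a \emph{quotient} of $\Theta_Y$.

\subsection{}
Section~\ref{sect:prelim} collects the facts that we use.
In Section~\ref{sect:drum}, we attach varieties satisfying Condition~\ref{cond:lines} to certain families of lines, and we give three such families.
Theorem~\ref{thm:main}~\ref{thm:simple} is proved in Section~\ref{sect:simple}, and the two numerical assertions in Section~\ref{sect:num}.
Section~\ref{sect:rem} discusses resolutions and singularities of the examples.

\begin{convention}
We work over $\bC$.
The symbols $\bP(V)$ and $\Gr(k,V)$ stand for varieties of \emph{subspaces}, and likewise for vector bundles.
We write $X_{\reg}$ for the smooth locus of $X$.
In the situation of Condition~\ref{cond:lines}, a \emph{line} is an irreducible curve of $H_X$-degree one, and the \emph{index} is the integer $r$ with $-K_X \sim rH_X$.
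Pull-backs of divisor classes are often denoted by the same letter.
Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki, and $P_i$, $P_{i,j}$ are the parabolic subgroups attached to $\omega_i$, $\omega_i+\omega_j$.
\end{convention}

\section{Preliminaries}\label{sect:prelim}

\subsection{Tangent sheaves}
Let $X$ be a normal projective variety.
The tangent sheaf $\Theta_X \coloneqq (\Omega_X^1)^\vee$ is reflexive.
Hence an endomorphism of $\Theta_X$ defined outside a closed subset of codimension at least two extends uniquely to $X$.
The next observation is the one behind \cite[Theorem~2]{Hwa02}.

\begin{lemma}[Nilpotent endomorphisms and unbendable curves]\label{lem:unb}
If $\tau \in \End(\Theta_X)$ is nilpotent and $f \colon \bP^1 \to X_{\reg}$ is unbendable, then $f^*\tau \circ \mathrm{d}f =0$.
\end{lemma}

\begin{proof}
The space $\Hom(\Theta_{\bP^1},f^*\Theta_X)$ has dimension one, so the nilpotent operator $f^*\tau$ acts on it by zero.
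\end{proof}

Suppose that $X$ satisfies Condition~\ref{cond:lines} and has dimension $N$ and index $r$.
Since $X$ is terminal, the intersection $A$ of $N-2$ general members of $|H_X|$ is a surface in $X_{\reg}$, and $c_2(X)\cdot H_X^{N-2}$ is defined as $c_2(\Theta_X|_A)$.
As $2\ch_2=c_1^2-2c_2$, the Bogomolov inequality is equivalent to
\[
\frac{2\ch_2(\Theta_X|_A)}{H_X^N} \leq \frac{r^2}{N}.
\]

\subsection{Transversality and blow-downs}
We will use two standard results.

\begin{theorem}[Transversality {\cite{Kle74}}]\label{thm:kleiman}
Fix a globally generated vector bundle on a smooth variety, and a smooth locally closed subvariety of codimension $j$ of its total space.
The preimage of this subvariety under a general section is either empty or smooth of pure codimension $j$.
\end{theorem}

\begin{theorem}[Smooth blow-down {\cite{Nak71,FN72}}]\label{thm:FN}
Let $D$ be a smooth divisor in a complex manifold $M$, and $D \to \Gamma$ a $\bP^{c-1}$-bundle over a complex manifold, with $c \geq 2$.
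If $\cO_M(D)$ restricts to $\cO(-1)$ on the fibers, then $M$ is the blow-up of a complex manifold along a copy of $\Gamma$, with exceptional divisor $D \to \Gamma$.
\end{theorem}

\subsection{Homogeneous families of lines}\label{subsect:hom}
Let $G$ be a simply connected simple group, and let $i$, $j$ be indices with $2\omega_i-\alpha_i=\omega_j$.
Let $V$ be the irreducible representation of highest weight $\omega_i$.
The weight spaces of weights $\omega_i$ and $\omega_i-\alpha_i$ span a two-dimensional subspace of $V$, whose Pl\"ucker vector is a highest weight vector of weight $\omega_j$.
Its orbit gives an embedding
\[
G/P_j \subset \Gr(2,V),
\]
under which the Pl\"ucker class restricts to the ample generator of $\Pic(G/P_j)$.
The subgroup $\mathrm{SL}_2$ attached to $\alpha_i$ is transitive on the corresponding line of $\bP(V)$.
Hence the universal line over $G/P_j$ is $G/P_{i,j}$, and its map to $\bP(V)$ is the projection onto $G/P_i$.
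We need the cases $(G,i,j)=(E_6,2,4)$ and $(B_n,n,n-1)$.

\section{Families of lines and their drums}\label{sect:drum}

\subsection{Admissible families}

\begin{notation}\label{not:Y}
Let $Y \subset \Gr(2,V)$ be a smooth closed subvariety of dimension $d$.
We write:
\begin{itemize}
 \item $\sS \subset V \otimes \cO_Y$ for the tautological bundle, and $H_Y \coloneqq c_1(\sS^\vee)$;
 \item $E \coloneqq \bP(\sS)$, with projections $p \colon E \to Y$ and $q \colon E \to \bP(V)$;
 \item $Z \coloneqq q(E)$, and $H_Z$ for its hyperplane class;
 \item $\ell_y \coloneqq \bP(\sS_y) \subset Z$ for $y \in Y$.
\end{itemize}
\end{notation}

\begin{definition}[Admissible families]\label{def:adm}
Let $c \geq 2$.
We call $Y$ \emph{admissible of rank $c$} if $Y$ is connected, $\Pic(Y)=\bZ H_Y$, and there is a closed subset $\Sigma \subset Z$ such that:
\begin{enumerate}
 \item $Z^0 \coloneqq Z \setminus \Sigma$ is smooth;
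 \item $q$ is a $\bP^{c-1}$-bundle over $Z^0$, and $H_Y$ is the hyperplane class on its fibers;
 \item \label{def:codim} $q^{-1}(\Sigma)$ has codimension at least two in $E$.
\end{enumerate}
\end{definition}

Let $Y$ be admissible.
By \ref{def:codim}, the line $\ell_y$ is contained in $Z^0$ for general $y$.
For $z \in Z^0$, the fiber $q^{-1}(z)$ is a linear subspace $\bP(\Lambda_z/z)$ of $\bP(V/z)$.
The spaces $\Lambda_z \subset V$ have dimension $c+1$ and form a vector bundle on $Z^0$.
Restricting $-K_E = 2H_Z-H_Y-p^*K_Y$ to $q^{-1}(z)$, we find
\[
-K_Y=(c+1)H_Y.
\]

\subsection{Geometry of drums}
Fix an admissible family $Y$ and a vector space $U$ of dimension $m \geq 1$.
Let $\pr \colon V \oplus U \to V$ be the projection.
Consider the Grassmann bundle
\[
\pi \colon \tX \coloneqq \Gr(2,\sS \oplus (U\otimes \cO_Y)) \to Y
\]
with its tautological subbundle $\sW$, and set $H \coloneqq c_1(\sW^\vee)$.
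There is a natural morphism $\psi \colon \tX \to \Gr(2,V\oplus U)$, and $(\pi,\psi)$ is a closed embedding.

\begin{definition}[Drums]\label{def:drum}
The \emph{$m$-th drum} $X=X_m(Y)$ is the normal projective variety given by the Stein factorization $\psi=\nu\circ\varphi$:
\[
\xymatrix{
\tX \ar[d]_-{\pi} \ar[r]^-{\varphi} & X \ar[r]^-{\nu} & \Gr(2,V\oplus U) \\
Y. & &
}
\]
We denote by $H_X$ the pull-back of the Pl\"ucker class under $\nu$.
\end{definition}

The divisor $H_X$ is ample and base point free, and $\varphi^*H_X=H$.
The determinant of $\pr\colon \sW \to \pi^*\sS$ vanishes on a divisor
\[
D = \{\,(y,W) \mid W \cap U \neq 0\,\} \sim H-H_Y.
\]
On each fiber of $\pi$ it is a Schubert divisor.
Hence $D$ is a prime divisor, smooth where $W \not\subset U$.
Its complement $X^0$ is the total space of the vector bundle $\sS^\vee \otimes U$, and $\sW \simeq \pi^*\sS$ on $X^0$.

\begin{proposition}[Structure of drums]\label{prop:drum}
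Let $Y$ be admissible of rank $c$, and $X=X_m(Y)$.
\begin{enumerate}
 \item \label{drum:open} $\varphi$ identifies $X^0$ with an open subset of $X$, whose complement $\varphi(D)$ has codimension $c$.
 \item \label{drum:fano} $X$ is a terminal Fano variety of dimension $N=d+2m$, with $\Cl(X)=\bZ H_X$ and $-K_X=(m+c+1)H_X$.
 \item \label{drum:sing} $X$ is smooth outside the closed subset
 \[
 \Xi \coloneqq \{\, x \in X \mid \text{$\pr(\nu(x))$ is zero or a point of $\Sigma$}\,\}.
 \]
 The first of these two loci has dimension at most $2m-4$, and the second has dimension $\dim\Sigma+2m-2$ if it is non-empty.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $X^0$ is the preimage of the open set $\{W\cap U=0\}$ of $\Gr(2,V\oplus U)$, and $\psi$ embeds it there as a closed subvariety.
So $\varphi$ is an isomorphism over the image of $X^0$.

Let $z \in Z$.
The subspaces $W$ with $\pr(W)=z$ form the smooth variety $\Gr(2,z\oplus U)\setminus\Gr(2,U)$ of dimension $2m-2$, and $\psi^{-1}(W) \simeq q^{-1}(z)$ for each of them.
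Thus
\[
\Gamma \coloneqq \{\, W \mid \text{$\pr(W)$ is a point of $Z^0$}\,\}
\]
is smooth, and $\psi^{-1}(\Gamma) \simeq E\times_Z \Gamma$ is a dense open subset of $D$ and a $\bP^{c-1}$-bundle over $\Gamma$.
This proves \ref{drum:open} and the dimension count in \ref{drum:sing}.

The divisor $D\sim H-H_Y$ restricts to $\cO(-1)$ on the fibers of this bundle.
By Theorem~\ref{thm:FN}, we can blow down $\psi^{-1}(\Gamma)$ smoothly in $\varphi^{-1}(X\setminus\Xi)=X^0\cup\psi^{-1}(\Gamma)$.
The blow-down and $\varphi$ are proper modifications of normal spaces with the same fibers, so they coincide.
This proves \ref{drum:sing}.

We have $\Pic(\tX)=\bZ H\oplus\bZ H_Y$, and hence $\Cl(X)=\Pic(\tX)/\bZ D=\bZ H_X$.
The relative anticanonical class of the Grassmann bundle is $(m+2)H-2H_Y$.
Therefore
\begin{equation}\label{eq:K}
-K_{\tX}=(m+2)H+(c-1)H_Y=(m+c+1)H-(c-1)D.
\end{equation}
It follows that $-K_X=(m+c+1)H_X$, and that the only exceptional divisor of the resolution $\varphi$ has discrepancy $c-1>0$.
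\end{proof}

\begin{proposition}[Lines on drums]\label{prop:lines}
The drums of an admissible family satisfy Condition~\ref{cond:lines}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:drum}, only the assertions on lines remain.
Let $x=(y,W) \in X^0$ with $\ell_y \subset Z^0$.
A line of $X$ maps isomorphically onto a line of $\Gr(2,V\oplus U)$.
Since $\nu$ is a closed embedding over a neighborhood of $W$, the lines of $X$ through $x$ correspond bijectively to the lines of $\nu(X)$ through $W$.

A line of the Grassmann variety through $W$ has the form
\[
L=\{\,W' \mid W_1 \subset W' \subset W_3\,\}, \qquad W_1 \subset W \subset W_3, \quad \dim W_i=i.
\]
Set $z \coloneqq \pr(W_1)$.
This is a point of $\ell_y \subset Z^0$, and $\pr(W') \supset z$ for every $W' \in L$.
Hence $L$ is disjoint from $\nu(\Xi)$, and all lines of $X$ through $x$ lie in $X_{\reg}$.

For general $W' \in L$, the space $\pr(W')$ has dimension two and contains $z$, so it belongs to $Y$ if and only if it lies in $\Lambda_z$.
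Thus $L \subset \nu(X)$ if and only if $W_3 \subset \Lambda_z\oplus U$.
The tangent direction of $L$ at $W$ is $\Hom(W/W_1,W_3/W)$.
Therefore $\sC_x$ is the image, under the Segre embedding of $\bP(W)\times\bP((V\oplus U)/W)$, of the projective subbundle over $\bP(W)\simeq\ell_y$ with fibers $\bP((\Lambda_z\oplus U)/W)$.
In particular, it is a $\bP^{m+c-2}$-bundle over $\bP^1$.
\end{proof}

\subsection{A family of lines on the adjoint variety of $E_6$}
Let $G$ be of type $E_6$.
Its Dynkin diagram is the chain $1,3,4,5,6$ with the node $2$ attached to the node $4$.
By Section~\ref{subsect:hom}, the $29$-dimensional variety $G/P_4$ parametrizes lines on the $21$-dimensional adjoint variety $G/P_2$.

Let $M$ be the irreducible representation of highest weight $\omega_1$.
Its highest weight vector generates a $P_2$-submodule $M_6$ of dimension six and a $P_4$-submodule $M_3 \subset M_6$ of dimension three.
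They are the standard representations of the groups $\mathrm{SL}_6$ and $\mathrm{SL}_3$ attached to the chains $1,3,4,5,6$ and $1,3$.
We obtain homogeneous subbundles $\sM_6$ on $G/P_2$ and $\sM_3$ on $G/P_4$ of the trivial bundles with fiber $M$.
Since $4$ is the middle node of the longer chain,
\[
G/P_{2,4} \simeq \Gr(3,\sM_6)
\]
over $G/P_2$.
Here the pull-back of $\sM_3$ is the tautological subbundle, and $\omega_4$ restricts to the Pl\"ucker class on the fibers.

Choose a general linear map $w \colon M \to \bC^2$, and let
\[
Y_E \subset G/P_4
\]
be the zero scheme of the induced map $\sM_3 \to \cO^{\oplus 2}$.

\begin{proposition}[The family $Y_E$]\label{prop:YE}
$Y_E$ is admissible of rank $4$ and dimension $23$, with $Z=G/P_2$ and $\dim\Sigma\leq16$.
\end{proposition}

\begin{proof}
Write $Y=Y_E$.
The fiber of $E$ over $z \in G/P_2$ is $\Gr(3,K_z)$, where $K_z$ is the kernel of $w$ on $(\sM_6)_z$.
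It is never empty, so $Z=G/P_2$.
By Theorem~\ref{thm:kleiman}, $Y$ is smooth of pure dimension $29-6=23$, and hence $E$ is smooth of pure dimension $24$.

Let $\Sigma$ be the locus where $w\colon \sM_6 \to \cO^{\oplus 2}$ is not surjective.
Among the $2\times 6$ matrices, those of rank one and zero have codimension $5$ and $12$.
So Theorem~\ref{thm:kleiman} gives the following table:
\[
\begin{array}{c|ccc}
 \text{rank of $w$} & \text{dimension in $Z$} & \text{fiber of $q$} & \text{dimension in $E$}\\
 \hline
 2 & 21 & \bP^3 & 24\\
 1 & \leq 16 & \Gr(3,\bC^5) & \leq 22\\
 0 & \leq 9 & \Gr(3,\bC^6) & \leq 18
\end{array}
\]
Thus $q^{-1}(\Sigma)$ has codimension at least two.
Over $Z^0$, the spaces $K_z$ form a vector bundle $\sK$ of rank four, and $q^{-1}(Z^0)=\Gr(3,\sK)$ is a $\bP^3$-bundle with relative hyperplane class $H_Y$.
It follows that $E$ is irreducible and
\[
\Pic(E)=\Pic(q^{-1}(Z^0))=\bZ H_Y\oplus\bZ H_Z.
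\]
Since also $\Pic(E)=p^*\Pic(Y)\oplus\bZ H_Z$, we get $\Pic(Y)=\bZ H_Y$.
\end{proof}

\subsection{Two families of lines on spinor varieties}
Let $G$ be of type $B_n$ with $n \geq 3$.
By Section~\ref{subsect:hom}, the orthogonal Grassmann variety
\[
Y_n \coloneqq G/P_{n-1}=\OG(n-1,2n+1)
\]
parametrizes lines on the spinor variety $G/P_n=\OG(n,2n+1)$.
The fiber of $q$ over a maximal isotropic subspace is the projective space of its hyperplanes.
Hence $Y_n$ is admissible of rank $n$ and dimension $(n-1)(n+4)/2$, with $\Sigma=\emptyset$.
Its first drum is Pasquier's horospherical variety $(B_n,\omega_{n-1},\omega_n)$ \cite{Pas09}.

Let $\sR$ be the tautological bundle of rank $n-1$ on $Y_n$; note that $c_1(\sR^\vee)=H_{Y_n}$.
Choose a general skew-symmetric form $\beta$ on $\bC^{2n+1}$, and let
\[
Y_n' \subset Y_n
\]
be the zero scheme of the induced section of $\wedge^2\sR^\vee$.
This is a regular semisimple Hessenberg variety in $G/P_{n-1}$, and we compute its low Betti numbers by counting torus weights, as in \cite{DMPS92}.

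\begin{proposition}[The family $Y_n'$]\label{prop:Yprime}
$Y_n'$ is admissible of rank $2$ and dimension $3(n-1)$.
\end{proposition}

\begin{proof}
Write $Y=Y_n'$.
A general element of $\mathfrak{so}_{2n+1}$ is semisimple, so we may assume that $\beta$ is invariant under the diagonal torus $T$.
Let $e_0,e_{\pm1},\dots,e_{\pm n}$ be the weight basis.
The $T$-fixed points of $Y_n$ are the subspaces
\[
R=\langle e_{-\epsilon_i i} \mid 1 \leq i \leq n,\ i\neq j\rangle, \qquad 1\leq j\leq n,\quad \epsilon_i=\pm1.
\]
All of them are $\beta$-isotropic.
Hence $Y$ is non-empty, and smooth of pure dimension $3(n-1)$ by Theorem~\ref{thm:kleiman}.

The tangent space of $Y_n$ at $R$ is an extension of $\wedge^2R^\vee$ by $R^\vee\otimes(R^\perp/R)$, and the normal space of $Y$ is $\wedge^2R^\vee$.
For a one-parameter subgroup $\lambda_1>\dots>\lambda_n>0$ of $T$, the weights on $T_RY$ are therefore
\[
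\epsilon_i\lambda_i, \quad \epsilon_i\lambda_i+\lambda_j, \quad \epsilon_i\lambda_i-\lambda_j \qquad (i\neq j).
\]
If some $\epsilon_i$ is $-1$, at least two of them are negative.
Otherwise exactly $n-j$ are negative.
Taking $\lambda$ general, we see from \cite{BB73} that $Y$ has a cell decomposition with one open cell and one cell of codimension one.
Thus $Y$ is connected and $\Pic(Y)\simeq\bZ$.

A skew-symmetric form has an isotropic hyperplane if and only if its rank is at most two.
So $Z$ consists of the maximal isotropic subspaces on which $\beta$ has rank at most two.
Let $\Sigma$ be the locus of rank zero.
By Theorem~\ref{thm:kleiman}, $Z^0$ is smooth and $\dim\Sigma\leq\binom{n+1}{2}-\binom{n}{2}=n$.
Hence
\[
\dim q^{-1}(\Sigma)\leq 2n-1\leq 3n-4=\dim E-2.
\]
For a form of rank two, the isotropic hyperplanes are those containing the kernel.
Thus $q$ is a $\bP^1$-bundle over $Z^0$ whose fibers have $H_Y$-degree one.
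In particular, $H_Y$ generates $\Pic(Y)$.
\end{proof}

\section{Canonical foliations and simplicity of tangent sheaves}\label{sect:simple}

\subsection{Canonical foliations}
Let $X=X_m(Y)$ be a drum of an admissible family.
Since $X^0$ is the total space of $\sS^\vee\otimes U$, there is an exact sequence
\[
0 \to \pi^*\sS^\vee\otimes U \xrightarrow{\ \iota\ } \Theta_{X^0} \xrightarrow{\ \mathrm{d}\pi\ } \pi^*\Theta_Y \to 0.
\]

\begin{definition}[Canonical foliations]
The \emph{canonical foliation} of $X$ is the saturated subsheaf $\sF\subset\Theta_X$ that extends the image of $\iota$.
\end{definition}

It has rank $2m$ and first Chern class $mH_X$.
On $X_1(Y_n)$, it is the foliation with which Kanemitsu destabilizes the tangent bundle for $n\geq4$ \cite{Kan21}.
We now look for maps from $\Theta_X$ back to $\sF$.

\begin{lemma}[A criterion for non-simplicity]\label{lem:crit}
Let $Y$ be admissible.
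Assume that $Z$ is smooth and carries a surjection $\theta\colon\Theta_Z\to\cO_Z(H_Z)$.
Then there is a linear map $U\to\End(\Theta_X)$, $u\mapsto\tau_u$, such that $\tau_u\circ\tau_{u'}=0$ for all $u$, $u'\in U$, and $\tau_u$ has generic rank two for $u\neq0$.
\end{lemma}

\begin{proof}
Consider the composite
\[
\Theta_E \xrightarrow{\ \mathrm{d}q\ } q^*\Theta_Z \xrightarrow{\ q^*\theta\ } \cO_E(H_Z).
\]
On a fiber of $p$, the relative tangent bundle $\Theta_p$ has degree two and $H_Z$ has degree one.
Hence the composite vanishes on $\Theta_p$, and it factors through a map $p^*\Theta_Y\to\cO_E(H_Z)$.
By adjunction, we obtain
\[
\vartheta\colon\Theta_Y\to p_*\cO_E(H_Z)=\sS^\vee.
\]

Let $y\in Y$ be a point with $\ell_y\subset Z^0$.
If $\vartheta$ were not surjective at $y$, the linear forms in its image would have a common zero $z\in\ell_y$.
Then the composite above would vanish at $(y,z)$.
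This is impossible, since $q$ is smooth at $(y,z)$ and $\theta$ is surjective.
Thus $\vartheta$ is generically surjective.

For $u\in U$, define $\tau_u$ on $X^0$ as the composite
\[
\Theta_{X^0}\xrightarrow{\ \mathrm{d}\pi\ }\pi^*\Theta_Y\xrightarrow{\ \pi^*\vartheta\ }\pi^*\sS^\vee\xrightarrow{\ \otimes u\ }\pi^*\sS^\vee\otimes U\xrightarrow{\ \iota\ }\Theta_{X^0}.
\]
It has generic rank two if $u\neq0$, and $\tau_u\circ\tau_{u'}=0$ because $\mathrm{d}\pi\circ\iota=0$.
By Proposition~\ref{prop:drum}~\ref{drum:open}, it extends to $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}~\ref{thm:simple}}
\begin{proof}
Set $X\coloneqq X_m(Y_E)$.
By Propositions~\ref{prop:drum}, \ref{prop:lines} and \ref{prop:YE}, it satisfies Condition~\ref{cond:lines}, has dimension $2m+23$ and index $m+5$, and
\[
\dim\Sing X\leq 16+2m-2=\dim X-9.
\]
The adjoint variety $Z=G/P_2$ is a contact manifold whose contact line bundle is $\cO_Z(H_Z)$ \cite{Bea98}.
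Its contact form is a surjection $\theta\colon\Theta_Z\to\cO_Z(H_Z)$.
Lemma~\ref{lem:crit} therefore gives an $m$-dimensional space of square-zero endomorphisms $\tau_u$.
For $u\neq0$, the kernel of $\tau_u$ has corank two.
By Lemma~\ref{lem:unb}, every unbendable rational curve in $X_{\reg}$ is tangent to it.
\end{proof}

\section{Chern numbers of drums}\label{sect:num}

For an admissible family $Y$ of dimension $d$, we set $\delta_0\coloneqq H_Y^d$, and we write $\delta_m\coloneqq H_X^{d+2m}$ for the degree of $X=X_m(Y)$.

\subsection{Proof of Theorem~\ref{thm:main}~\ref{thm:bog}}
In this subsection $Y=Y_n$, so that $d=(n-1)(n+4)/2$.
In the usual coordinates $x_1,\dots,x_n$ for $B_n$, we have $\omega_{n-1}=x_1+\dots+x_{n-1}$ and $\omega_n=(x_1+\dots+x_n)/2$.
The positive roots that are not orthogonal to $\omega_{n-1}$ are
\[
x_i+x_j \quad (i<j<n), \qquad x_i,\ x_i+x_n,\ x_i-x_n \quad (i<n).
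\]

\begin{lemma}[Degrees of the drums of $Y_n$]\label{lem:vol}
For $m\geq2$, we have
\[
\left(1-\frac{2m(2m+1)(n-1)}{d(d-1)}\right)4^m\delta_0\leq\delta_m\leq4^m\delta_0.
\]
\end{lemma}

\begin{proof}
Set $N\coloneqq d+2m$, and denote Schur functors by $\mathbb{S}$.
For $l \geq 0$, we have $\pi_*\cO(lH)=\mathbb{S}_{(l,l)}(\sS^\vee\oplus U^\vee)$.
The Littlewood--Richardson rule for a rectangle gives
\[
H^0(\tX,lH)=\bigoplus_{0\leq b\leq a\leq l}H^0\bigl(Y,\Sym^{a-b}\sS^\vee\otimes\cO((l-a)H_Y)\bigr)\otimes\mathbb{S}_{(a,b)}U^\vee.
\]
Put $s=(a-b)/2l$, $v=(a+b)/2l$ and $t=1-v$.
By the Borel--Weil theorem on $E=G/P_{n-1,n}$, the first factor is irreducible of highest weight
\[
(a-b)\omega_n+(l-a)\omega_{n-1}=l\,(t,\dots,t,s).
\]
By the Weyl dimension formula, the dimensions of the two factors are polynomials in $(a,b,l)$ with leading forms
\[
l^{d+1}\,\frac{\delta_0}{d!}\,2s\,t^d\Bigl(1-\frac{s^2}{t^2}\Bigr)^{n-1}
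\qquad\text{and}\qquad
l^{2m-3}\,\frac{2s\,(v^2-s^2)^{m-2}}{(m-1)!\,(m-2)!}.
\]
In the first expression, $2ls$ comes from the factor $a-b+1$ of the root $x_n$, and the remaining factors come from the $d$ roots listed above.
The constant is found by setting $a=b$ in the dimension formula.

The range of summation is $0\leq s\leq\min\{v,t\}$, and $\mathrm{d}a\,\mathrm{d}b=2l^2\,\mathrm{d}s\,\mathrm{d}v$.
Letting $l\to\infty$, we obtain
\[
\delta_m=\frac{8\,N!\,\delta_0}{d!\,(m-1)!\,(m-2)!}\int_0^1\!\!\int_0^v s^2(v^2-s^2)^{m-2}\,t^d\,g\,\mathrm{d}s\,\mathrm{d}v,
\]
where $g\coloneqq\max\{0,1-s^2/t^2\}^{n-1}$.
On the domain of integration,
\[
1-(n-1)\frac{v^2}{t^2}\leq g\leq1.
\]
We have
\[
\int_0^v s^2(v^2-s^2)^{m-2}\,\mathrm{d}s=\frac{4^{m-1}m!\,(m-2)!}{(2m)!}\,v^{2m-1},
\qquad
\int_0^1v^{2m-1}t^d\,\mathrm{d}v=\frac{(2m-1)!\,d!}{N!}.
\]
So replacing $g$ by $1$ gives the value $4^m\delta_0$.
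Inserting $v^2/t^2$ multiplies the last integral by $2m(2m+1)/(d(d-1))$, and the lower bound follows.
\end{proof}

\begin{lemma}[Second Chern characters]\label{lem:ch2}
Set $\Delta\coloneqq4c_2(\sS)-H_Y^2$.
In the rational cohomology of $Y$, we have
\[
2\ch_2(\sS)=\tfrac12(H_Y^2-\Delta),\qquad 2\ch_2(\Theta_Y)=H_Y^2-(n-2)\Delta.
\]
\end{lemma}

\begin{proof}
The first formula is immediate.
For the second, we pull back to the complete flag variety, where $x_1^2+\dots+x_n^2=0$.
The Chern roots of $\sS^\vee$ are $(H_Y\pm x_n)/2$.
Hence $\Delta=-x_n^2=\sum_{i<n}x_i^2$.
The Chern roots of $\Theta_Y$ are the $d$ roots listed above, and the sum of their squares is
\[
\bigl(H_Y^2+(n-3)\Delta\bigr)+\Delta+\bigl(2\Delta-2(n-1)\Delta\bigr)=H_Y^2-(n-2)\Delta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{thm:bog}]
Let $n\geq31$ and $X\coloneqq X_3(Y_n)$.
By Propositions~\ref{prop:drum} and \ref{prop:lines}, $X$ satisfies Condition~\ref{cond:lines}, has dimension $N=d+6$ and index $r=n+4$, and $\dim\Sing X\leq2$.

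Let $A$ be the intersection of $N-2$ general members of $|H_X|$.
It is contained in $X^0$, since $\varphi(D)$ has codimension $n\geq3$.
On $A$, we have $H_Y=H_X$, and $\Theta_X$ is an extension of $\pi^*\Theta_Y$ by three copies of $\pi^*\sS^\vee$.
So Lemma~\ref{lem:ch2} gives
\[
2\ch_2(\Theta_X|_A)=\tfrac52\,\delta_3-\bigl(n-\tfrac12\bigr)\,\pi^*\Delta\cdot A.
\]
A nonzero linear form on $U$, with kernel $U'$, defines a section of $\sW^\vee$ with zero scheme $\Gr(2,\sS\oplus (U'\otimes\cO_Y))$.
Hence
\[
\pi^*c_2(\sS)\cdot A=c_2(\sW)\cdot H^{N-2}=\delta_2,
\]
and $\pi^*\Delta\cdot A=4\delta_2-\delta_3$.

By Lemma~\ref{lem:vol}, we have $4\delta_2\leq64\delta_0$ and $\delta_3\geq64(1-\varepsilon)\delta_0$, where
\[
\varepsilon\coloneqq\frac{42(n-1)}{d(d-1)}=\frac{84}{(n+4)(d-1)}.
\]
Since $d\geq525$, we have $(n+4)\varepsilon<1/6$, and in particular $n-\frac12\leq(n+4)(1-\varepsilon)$.
Therefore
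\[
\frac{2\ch_2(\Theta_X|_A)}{H_X^N}\geq\frac52-\Bigl(n-\frac12\Bigr)\frac{\varepsilon}{1-\varepsilon}\geq\frac52-(n+4)\varepsilon>\frac73.
\]
On the other hand,
\[
\frac{r^2}{N}<\frac{(n+4)^2}{d}=\frac{2(n+4)}{n-1}\leq\frac73.
\]
Thus the Bogomolov inequality fails.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}~\ref{thm:deg}}

\begin{lemma}[Degrees of the drums of $Y_n'$]\label{lem:volprime}
Let $Y=Y'_{k+1}$ with $k\geq2$.
Then $\delta_m\geq\delta_0\geq(k!)^3$ for all $m \geq 1$.
\end{lemma}

\begin{proof}
The classes $H$ and $H_Y$ on $\tX$ are nef, and their difference is effective.
Hence $\delta_m\geq H^{2m}\cdot H_Y^d\geq\delta_0$.

In $\Gr(k,\bC^{2k+3})$, the variety $Y$ is the zero scheme of a regular section of $\Sym^2\sR^\vee\oplus\wedge^2\sR^\vee$.
The top Chern classes of the two summands are $2^k\sigma_{(k,\dots,2,1)}$ and $\sigma_{(k-1,\dots,1,0)}$ \cite[Example~14.5.1]{Ful98}.
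By Pieri's rule and duality, $\delta_0/2^k$ is the number of standard tableaux of the skew shape
\[
(k+2,k+1,\dots,3)/(k-1,k-2,\dots,0).
\]
Its boxes $(i,j)$ lie on the three antidiagonals $i+j=k+1$, $k+2$, $k+3$, with $k$ boxes on each.
Filling these antidiagonals one after another, each in an arbitrary order, always gives a standard tableau.
So there are at least $(k!)^3$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{thm:deg}]
Choose an integer $m$ with
\[
\frac{N}{\log N}\leq m<\frac{N}{\log N}+3
\]
such that $k\coloneqq(N-2m)/3$ is an integer.
For large $N$, we have $k\geq N/4$ and $N^{2m/N}\leq e^3$.
By Propositions~\ref{prop:drum}, \ref{prop:lines} and \ref{prop:Yprime}, the drum $X\coloneqq X_m(Y'_{k+1})$ satisfies Condition~\ref{cond:lines}, and has dimension $N$ and index $m+3$.
Lemma~\ref{lem:volprime} and the inequality $k!\geq(k/e)^k$ give
\[
\sqrt[N]{(-K_X)^N}\geq m\Bigl(\frac{k}{e}\Bigr)^{1-2m/N}\geq\frac{mk}{e}\,N^{-2m/N}\geq\frac{N^2}{4e^4\log N}. \qedhere
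\]
\end{proof}

\section{Several remarks}\label{sect:rem}

The endomorphisms of Section~\ref{sect:simple} survive on a resolution, which of course has larger Picard number.

\begin{proposition}[Spanning versus bracket generation]\label{prop:res}
There is a projective manifold with a dominating family of rational curves such that:
\begin{enumerate}
 \item the members through a general point form a proper family, and their tangent directions form a smooth irreducible variety;
 \item these directions generate the tangent bundle under Lie brackets at a general point;
 \item the tangent bundle is not simple.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X=X_m(Y_E)$, and let $\widehat X\to X$ be the functorial resolution.
It is an isomorphism over $X_{\reg}$, so the lines through general points of $X$ lift to $\widehat X$.
The first assertion then follows from Proposition~\ref{prop:lines}.

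Recall that differential forms on the smooth locus of a klt variety extend to every resolution \cite[Theorem~1.4]{GKKP11}, and that local vector fields lift to the functorial resolution \cite[Corollary~4.7]{GKK10}.
The bundle $\pi^*\sS^\vee$ on $X^0$ extends to a vector bundle on $X$, namely the pull-back under $\nu$ of the dual tautological bundle.
The map $\tau_u$ factors through this bundle.
Hence it is locally of the form $\eta_1\otimes\xi_1+\eta_2\otimes\xi_2$, with reflexive $1$-forms $\eta_i$ and vector fields $\xi_i$.
So it lifts to $\widehat X$, which proves the third assertion.

Finally, let $\sG\subset\Theta_X$ be the foliation generated by the directions of lines, and let $j$ be its codimension.
A general line $C$ of the family is free, so it avoids the singular set of $\sG$ \cite[II.3]{Kol96}.
As $C$ is tangent to $\sG$, the Bott connection shows that $\Theta_X/\sG$ has degree zero on $C$.
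Since $\Cl(X)=\bZ H_X$, the determinant of $\Theta_X/\sG$ is trivial, and we obtain a nonzero $j$-form on $X_{\reg}$.
This form extends to $\tX$, which is a Fano manifold by \eqref{eq:K}.
Hence $j=0$.
\end{proof}

\begin{remark}[The examples are singular]\label{rem:sing}
In each of our three families, $Z$ spans $V$ and $2\dim V>d+4$.
Let $m\geq2$, and let $x\in X$ lie over a subspace $W\subset U$.
Scaling $V$ gives a non-negative grading on the coordinate ring of the preimage in $X$ of a standard affine chart around $W$.
The $2m-4$ coordinates of $\Gr(2,U)$ have degree zero, the $2\dim V$ coordinates of $\Hom(W,V)$ have degree one, and together they are independent in the cotangent space at $x$.
Their number exceeds $\dim X$, so $x$ is a singular point.

Now let $X=X_1(Y_E)$.
For the same $\bC^*$-action, $Z$ is a fixed component, and the points flowing to $z\in Z$ form a cone over $q^{-1}(z)$.
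If $X$ were smooth, these cones would have constant dimension \cite{BB73}, and $\Sigma$ would be empty.
However, $(\sM_6)_z$ is the image of the action on $M$ of the root element $z$.
A general linear form on $M$ is killed by a subalgebra of type $F_4$, and hence by some $z\in Z$.
Thus $\Sigma\neq\emptyset$.
\end{remark}

\begin{remark}[General points versus all points]
Jiang and Li have recently proved that a projective manifold of Picard number one is homogeneous if it has a proper covering component of rational curves all of whose members are free \cite[Theorem~35.2]{JL26}.
Its tangent bundle is then stable.
Theorem~\ref{thm:main} shows how much is lost when the curves are controlled only through a general point.
Note also that the $N$-folds in Theorem~\ref{thm:main}~\ref{thm:simple} have index $(N-13)/2$.
This differs only by a constant from the threshold $(N+1)/2$ in the stability theorem of \cite{HM99,Hwa01}.
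\end{remark}

\end{document}
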